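# Large deviations created by translations: removing the Lipschitz assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augeri proved a large deviations principle for functionals of $\nu_\alpha^n$, where $\nu_\alpha\propto e^{-|x|^\alpha}dx$ and $\alpha\in(0,2]$. The functionals must have a deterministic equivalent under translations and, when $\alpha<2$, a very small Euclidean Lipschitz constant. We show that the first assumption, made on the right set of translations, is sufficient by itself. This holds for every $\alpha>0$, at every speed, and for a class of laws which contains the one-sided ones. The cost of a translation is explicit, and the gauge defining the set of translations is optimal up to constants. As a consequence, we find the sharp form of the Lipschitz condition in the heavy-tail regime, and we show that the uniformity assumed in Augeri's theorem is automatic for $\alpha\neq1,2$. We apply the result to traces of polynomials in Wigner matrices when $\alpha>2$.

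## 1. Introduction

In [2], Augeri carried over to the measures $\nu_\alpha^n$, $\alpha\in(0,2]$, the method of Borell [7] and Ledoux [16] for Wiener chaoses. Let $X$ have law $\nu_\alpha^n$. Her main theorem gives a large deviations principle (LDP) for $f_n(X)$ at speed $v$, in which the value $F_n(h)$ costs $\|h\|_\alpha^\alpha/v$. It has four assumptions:

1. $f_n(X+h)$ is close to a deterministic $F_n(h)$, uniformly over $\|h\|_\alpha^\alpha\le rv$.
2. If $\alpha<2$, $f_n$ does not feel further translations of Euclidean norm $t(n)$. Here $t^2/v\to\infty$ if $\alpha=1$, and $\log(t^2/v)/(\log n)^{\alpha/2}\to\infty$ otherwise.
3. The relevant values of $F_n$ form a relatively compact set.
4. The rate functions of the upper and lower bounds agree.

The second assumption excludes every deviation produced by many small displacements, including those of Cramér's theorem. The range $\alpha>2$ is left aside in [2]. The one-sided law $\mu_\alpha\propto e^{-x^\alpha}1_{x\ge0}\,dx$ is treated only for $\alpha\le1$, and the upper bound obtained there allows translations of both signs.

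We remove these restrictions. Our only probabilistic assumption is the existence of a uniform deterministic equivalent. The cost of a translation becomes the Cramér transform when $\alpha\ge1$. When $\alpha<1$, it is the smaller of a Gaussian cost and a one-jump cost.

The closest later results belong to the theory of nonlinear large deviations, started by Chatterjee and Dembo [9]. They assume that the gradient of $f_n$ has low complexity. The papers [9, 12, 20] mainly concern compactly supported or Gaussian laws. In [3], Augeri gives an upper bound for laws with a steep Laplace transform, in terms of covering numbers of the set of gradients. In [4], she obtains dimension-free bounds for the Gaussian and Bernoulli laws, and a related inequality for the exponential law, from transportation inequalities which are saturated by tilts. Our theorem is asymptotic. On the other hand, it needs no gradient, no exponential moment and no sharp transportation inequality, and it gives matching bounds.

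The mechanism is the following. Let $U$ and $U'$ both have the law of $X$, under any coupling for which $U'-U$ is an admissible translation. The deterministic equivalent gives
$$F_n(h+U'-U)\simeq f_n(U'+h)\simeq F_n(h).$$
Thus $U'-U$ is an approximate period of $F_n$. We show that a martingale difference sequence with tails like those of $X$ is a sum of a bounded number of such periods. A vector $Y$ of relative entropy $O(v)$ can be written as $X+h+\xi$, where $\xi$ is such a sequence and the cost of $h$ is essentially at most the entropy. The term $\xi$ is then invisible.

Several ingredients have precedents. We use Talagrand's transportation inequality [19], and we combine the Gibbs variational formula with the chain rule as Dupuis and Ellis [11] do. Lemma 4.1 is a relative of Kwapień's coboundary theorem [15]. It is also related to the representation of subgaussian variables as sums of Gaussians by Song [18] and Hua, Song and Tudose [14]. We prove it directly, because we need to control the size of the summands. Logarithmic factors of the kind met below for $\alpha<1$ occur in the concentration inequalities of [2, 6, 13].

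## 2. Main results

Fix $\alpha>0$. Let $\mathcal M_\alpha$ be the class of laws $\mu$ on $\mathbb R$ with unbounded support such that:

- $\mu$ is the image of $\nu_\alpha$ under a non-decreasing Lipschitz map;
- for each sign $\pm$, either $-\log\mu(\pm x>t)\sim a_\pm t^\alpha$ as $t\to\infty$ with $a_\pm\in(0,\infty)$, or the support is bounded on that side, in which case we set $a_\pm=\infty$.

Both $\nu_\alpha$ and $\mu_\alpha$ belong to $\mathcal M_\alpha$. We call the side $\pm$ *heavy* if $\alpha<1$ and $a_\pm<\infty$.

Let $m$ and $\sigma^2$ be the mean and variance of $\mu$. Let $\Lambda(\beta)=\log\int e^{\beta(x-m)}d\mu$, and let $\Lambda^*$ be its Legendre transform. The *cost* is
$$
c(t)=\begin{cases}\min\big(t^2/2\sigma^2,\ a_\pm|t|^\alpha\big)&\text{if $t$ lies on a heavy side }\pm,\\ \Lambda^*(t)&\text{otherwise,}\end{cases}
\qquad \mathcal C_n(h)=\sum_{i=1}^n c(h_i).
$$

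Let $v=v(n)\to\infty$, where $n$ ranges over an infinite subset of $\mathbb N$. Put $\omega(t)=\min(t^2,|t|)$. The admissible translations are measured by the following *gauge*. If $\alpha\ge1$, let $\theta_n(t)=t^2$ for $|t|\le1$, and $\theta_n(t)=|t|^\alpha$ for $|t|>1$. If $\alpha<1$, let
$$
\theta_n(t)=\min\Big\{\omega\Big(\frac t{\ell_n(t)}\Big),\ |t|^\alpha\Big\},\qquad
\ell_n(t)=\Big(1+\alpha\log\big(1+|t|\sqrt{n/v}\big)\Big)^{1/\alpha-1}.
$$
We write $\Theta_n(h)=\sum_i\theta_n(h_i)$. Convergence in probability of a supremum is understood in outer probability.

**Theorem 2.1.** *Let $\alpha>0$ and $\mu\in\mathcal M_\alpha$, and let $X$ have law $\mu^n$. Let $f_n,F_n$ be Borel maps from $\mathbb R^n$ to a metric space $(\mathcal X,d)$. Assume that for every $r>0$,*
$$
\sup_{\Theta_n(h)\le rv}d\big(f_n(X+h),F_n(h)\big)\longrightarrow0\quad\text{in probability.}\tag{U}
$$
*Then, for every bounded uniformly continuous $\phi:\mathcal X\to\mathbb R$,*
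$$
\frac1v\log\mathbb E\,e^{v\phi(f_n(X))}=\sup_{h\in\mathbb R^n}\Big\{\phi(F_n(h))-\frac{\mathcal C_n(h)}v\Big\}+o(1).\tag{2.1}
$$
*Moreover, let $I_{n,\delta}(x)=\inf\{\mathcal C_n(h)/v: d(F_n(h),x)<\delta\}$, and set*
$$\underline I=\sup_{\delta>0}\liminf_n I_{n,\delta},\qquad \overline I=\sup_{\delta>0}\limsup_n I_{n,\delta}.$$

*(a) For every $x\in\mathcal X$,*
$$\lim_{\delta\to0}\limsup_n\frac1v\log\mathbb P\big(d(f_n(X),x)<\delta\big)=-\underline I(x).$$
*The same limit with $\liminf_n$ equals $-\overline I(x)$.*

*(b) Suppose that $\bigcup_nF_n(\{\mathcal C_n\le rv\})$ is relatively compact for every $r$. Then $f_n(X)$ satisfies an LDP at speed $v$ if and only if $\underline I=\overline I$. In that case this function is the rate function, and it is good.*

**Remarks 2.2.** (a) For $\mu=\nu_\alpha$, we have $\theta_n\asymp c$ whenever $\alpha\ge1$ or $v\ge n$. Then (U) concerns exactly the translations of cost $O(v)$. For $\nu_2$ we have $c=\theta_n=t^2$, and we recover the Gaussian case of [2].

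(b) Suppose that $f_n$ is real-valued and $C^1$, and that $\mathbb E\sup_y|\langle\nabla f_n(y),X-m\mathbf 1\rangle|\to0$. By the mean value theorem, (U) holds with $F_n(h)=f_n(m\mathbf 1+h)$. So (2.1) is a mean-field formula valid at every speed, even without exponential moments.

(c) Both branches of the cost can act together. Take $\mu=\nu_\alpha$ with $\alpha<1$, $b_n=n^{1/(2-\alpha)}$, $v=b_n^\alpha$ and $f_n(x)=\sum x_i/b_n$. Here (U) follows from Chebyshev's inequality. The theorem returns the rate $\inf_y\{(x-y)^2/2\sigma^2+|y|^\alpha\}$ of Nagaev's transition regime [17, 8].

(d) The proof works coordinate by coordinate. It therefore also covers independent coordinates whose laws belong to a fixed finite subset of $\mathcal M_\alpha$. It does not cover discrete laws.

### 2.1. The heavy-tail regime

Let $\alpha<2$, and put $\lambda_n=\log(e+n/v)$. Define
$$W(h)=a_+\sum_{h_i>0}h_i^\alpha+a_-\sum_{h_i<0}|h_i|^\alpha,$$
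where an empty sum contributes $0$. For a positive sequence $s_n$, consider the condition that for every $r$,
$$
\sup_{\|h\|_\alpha^\alpha\le rv,\ \|g\|_2^2\le rvs_n}d\big(f_n(X+h+g),f_n(X+h)\big)\longrightarrow0\quad\text{in probability.}\tag{L}
$$
We say that $F_n$ is a *uniform equivalent* if (U) holds with $\|h\|_\alpha^\alpha$ in place of $\Theta_n(h)$. We say that it is a *pointwise equivalent* if $d(f_n(X+h_n),F_n(h_n))\to0$ in probability for each deterministic sequence with $\|h_n\|_\alpha^\alpha=O(v)$.

**Theorem 2.3.** *Let $\alpha\in(0,2)$ and $\mu\in\mathcal M_\alpha$. Assume one of the following.*

*(A) $\alpha\ge1$, (L) holds with $s_n=1$, and $F_n$ is a uniform equivalent.*

*(B) (L) holds with $s_n=\lambda_n^{2/\alpha-1}$, and $F_n$ is a pointwise equivalent.*

*Then $F_n$ is a uniform equivalent, and all the conclusions of Theorem 2.1 hold with $W$ in place of $\mathcal C_n$.*

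By Markov's inequality, the second assumption of [2] implies (L) with $s_n=1$ if $\alpha=1$, and with $s_n$ equal to any power of $\log n$ otherwise. Hence Theorems 2.1 and 2.3 contain the main theorem of [2] and its one-sided variant. For $\mu_\alpha$, the rate function now involves only non-negative translations, for all $\alpha<2$.

### 2.2. Optimality

The gauge cannot be increased by an unbounded factor at any relevant scale.

**Proposition 2.4.** *Let $\mu=\nu_\alpha$, $\alpha>0$. Let $\theta_n'\ge\theta_n$ be even and non-decreasing on $\mathbb R_+$, with $\theta_n'(2t)\le C\theta'_n(t)$. Suppose that $\theta'_n(t_n)/\theta_n(t_n)\to\infty$ for some $t_n>0$ with $v/n\le\theta_n(t_n)\le v$. Then, along a subsequence, there are $f_n,F_n$ which satisfy (U) with $\theta_n'$ in place of $\theta_n$, and for which (2.1) fails.*

If instead $\theta_n'\le C\theta_n$ on this range, monotonicity and doubling show that the two versions of (U) are equivalent. The thresholds of Theorem 2.3 are also sharp, at least for the following speeds.

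**Proposition 2.5.** *Let $\mu=\nu_\alpha$, $\alpha\in(0,2)$, and $\log n\le v=o(n)$. Theorem 2.3 becomes false in case (A) with any $s_n=o(1)$, and in case (B) with any $s_n=o(\lambda_n^{2/\alpha-1})$. For $\alpha<1$, the latter failure persists even if $F_n$ is assumed to be a uniform equivalent.*

### 2.3. Application to Wigner matrices

Let $\mathbf X=(X_1,\dots,X_p)$ be independent real symmetric $N\times N$ matrices. Their entries on and above the diagonal are i.i.d. with law $\mu$, centered and of variance $1$. Let $P$ be a real non-commutative polynomial of degree $d$, with homogeneous part $P_d$ of degree $d$. By [1, Theorem 5.4.2], $N^{-1}\operatorname{tr}P(\mathbf X/\sqrt N)$ converges in probability to a constant $\tau$.

**Theorem 2.6.** *Let $\alpha>2$, $\mu\in\mathcal M_\alpha$ and $d\ge3$. Then $N^{-1}\operatorname{tr}P(\mathbf X/\sqrt N)$ satisfies an LDP at speed $N^{1+2/d}$. The good rate function is given by $K(\tau)=0$ and $K(x)=\kappa_\pm|x-\tau|^{2/d}$ for $\pm(x-\tau)>0$, where*
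$$
\kappa_\pm=\inf\Big\{\frac{\frac12\sum_{l,i,j}c(A_l(i,j))}{|\operatorname{tr}P_d(\mathbf A)|^{2/d}}:\ \pm\operatorname{tr}P_d(\mathbf A)>0\Big\}\in(0,\infty].
$$
*The infimum runs over $p$-tuples $\mathbf A$ of real symmetric matrices of any common size.*

For $\nu_\alpha$ with $\alpha\le2$, the corresponding LDP is in [2]. For powers of a single sub-Gaussian matrix, [3] gives upper and lower bounds and shows that they match for sharp sub-Gaussian entries.

### 2.4. Organization of the paper

Section 3 contains the one-dimensional transportation inequalities. Section 4 shows that martingale differences are approximate periods of $F_n$. Theorems 2.1 and 2.3 are proved in Section 5, the optimality statements in Section 6, and Theorem 2.6 in Section 7.

## 3. Transportation inequalities

Translating $\mu$ and $f_n$, we assume from now on that $m=0$. Constants may depend on $\mu$ and on fixed parameters, but never on $n$. We write $D(\cdot|\cdot)$ for relative entropy, and
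$$\|Z\|_*=\sup_{p\ge1}p^{-1/\alpha}\|Z\|_{L^p}.$$
This is a norm, and conditional expectations contract it. Recall that a bound on $\|Z\|_*$ is equivalent to a bound $\mathbb E\exp(|Z|^\alpha/B)\le B$, with constants depending only on each other and on $\alpha$.

### 3.1. The cost and the gauge

**Lemma 3.1.** *(i) We have $\mu\ge\rho(y)dy$ for a function $\rho$ with $-\log\rho(y)\sim a_\pm|y|^\alpha$ on each unbounded side.*

*(ii) We have $c(t)\sim t^2/2\sigma^2$ at $0$, and $c(t)\sim a_\pm|t|^\alpha$ on each unbounded side. Consequently $\theta_n\le Cc$ and $|t|^\alpha\le C(1+c(t))$.*

*(iii) For each $\varepsilon\in(0,1)$, $\int e^{(1-\varepsilon)c}d\mu<\infty$.*

*Proof.* Let $S$ be the monotone Lipschitz map sending $\nu_\alpha$ to $\mu$. By a change of variables, on the range of $S$ we may take for $\rho(y)$ the density of $\nu_\alpha$ at a preimage $z(y)$, divided by the Lipschitz constant. Comparing tails gives $|z(y)|^\alpha\sim a_\pm|y|^\alpha$. This proves (i).

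On a heavy side, the asymptotics in (ii) hold by definition. On any other side, the behavior at $0$ follows from $\Lambda(\beta)\sim\sigma^2\beta^2/2$.

Let $\alpha\ge1$ and $a_+<\infty$. Chernoff's bound gives $\Lambda^*(t)\le-\log\mu[t,\infty)$ for $t\ge0$. For $a<a_+$ and $\beta=a\alpha t^{\alpha-1}$, convexity gives $\beta x\le ax_+^\alpha+\beta t-at^\alpha$. Hence $\Lambda^*(t)\ge at^\alpha-\log\int e^{ax_+^\alpha}d\mu$. This gives the asymptotics at $+\infty$, and the other side is symmetric. The consequences follow because $c$ is monotone on each side, and infinite beyond the support.

On an unbounded side, (iii) follows from (ii). On a bounded side, Chernoff's bound shows that $\{c>s\}$ has mass at most $e^{-s}$. ∎

For $\alpha<1$, the derivative of $\log\ell_n$ with respect to $\log t$ lies in $[0,1-\alpha]$. Therefore, for every $\alpha>0$,
$$
s^{\alpha\wedge2}\theta_n(t)\le\theta_n(st)\le s^{\alpha\vee2}\theta_n(t)\qquad(s\ge1).\tag{3.1}
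$$
In particular $\Theta_n(h+h')\le C(\Theta_n(h)+\Theta_n(h'))$. We also need that, for every $\varepsilon>0$,
$$
\theta_n(1)\,t\le C_\varepsilon\Big(\theta_n(t)+\frac vn e^{\varepsilon t^\alpha}\Big)\qquad(t\ge1).\tag{3.2}
$$
This is clear if $\alpha\ge1$, or if $t^\alpha\ge(2/\varepsilon)\log(n/v)$. In the remaining case, both $t^{1-\alpha}$ and $\ell_n(t)$ are at most $C\ell_n(1)$. Then each of $t^2/\ell_n(t)^2$, $t/\ell_n(t)$ and $t^\alpha$ is at least $t/(C\ell_n(1)^2)=\theta_n(1)t/C$.

### 3.2. The monotone coupling

Let $\psi$ be the increasing map sending $\nu_1$ to $\nu_\alpha$. From $\nu_\alpha(y,\infty)\asymp(1+y)^{1-\alpha}e^{-y^\alpha}$ for $y\ge0$, we get
$$
\psi'(z)\asymp(1+|z|)^{1/\alpha-1}.\tag{3.3}
$$
Talagrand's inequality [19, Theorem 1.2] implies that the monotone coupling $(Z,Z+S)$ of $\nu_1$ and any law $q'$ satisfies $\mathbb E\,\omega(S)\le CD(q'|\nu_1)$.

**Proposition 3.2.** *The monotone coupling $(X,Y)$ of $\mu$ and any law $q$ satisfies*
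$$\mathbb E\,\theta_n(Y-X)\le C\big(D(q|\mu)+v/n\big).$$

*Proof.* We may assume $q=g\mu$. The law $\mu$ is the image of $\nu_1$ under a non-decreasing map $T$ with $T'\le C\psi'$. The law $q'=(g\circ T)\nu_1$ has image $q$, and $D(q'|\nu_1)=D(q|\mu)$. So we can take $X=T(Z)$ and $Y=T(Z+S)$. Put $H=Y-X$.

If $\alpha\ge1$, then (3.3) gives $|H|\le C\min(|S|,|S|^{1/\alpha})$. Hence $\theta_n(H)\le C\omega(S)$.

Let $\alpha<1$. If $|H|\le\sqrt{v/n}\,e^{|Z|/4}$, then $\theta_n(H)\le(v/n)e^{|Z|/2}$, and this bound has mean $2v/n$. Otherwise $(1+|Z|)^{1/\alpha-1}\le C\ell_n(H)$, and (3.3) gives
$$|H|\le C\ell_n(H)|S|+C|S|^{1/\alpha}.$$
Thus either $|H|/\ell_n(H)\le C|S|$, or $|S|>1$ and $|H|^\alpha\le C|S|$. In both cases $\theta_n(H)\le C\omega(S)$. ∎

Now let $Q$ be a law on $\mathbb R^n$. Apply the proposition successively to the conditional laws $q_i=Q(\,\cdot\mid Y_1,\dots,Y_{i-1})$ of the coordinates. By the chain rule $\mathbb E\sum_iD(q_i|\mu)=D(Q|\mu^n)$, we obtain $X\sim\mu^n$ and $Y\sim Q$ with
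$$
\mathbb E\,\Theta_n(Y-X)\le C\big(D(Q|\mu^n)+v\big).\tag{3.4}
$$

### 3.3. Entropy and the cost of a translation

The constant in (3.4) will play no role. The exact cost comes from the next two propositions.

**Proposition 3.3.** *For $\varepsilon\in(0,1/2)$ there is $B$ with the following property. If $Y\sim q$ and $D=D(q|\mu)<\infty$, then on an extension of the probability space there is a random variable $h$ with*
$$
\mathbb E(Y-h)=0,\qquad\|Y-h\|_*\le B,\qquad\mathbb E\,c(h)\le(1+3\varepsilon)D .
$$

*Proof.* Write $q=g\mu$, and set
$$O=\{\log g\ge(1-\varepsilon)c+1\},\qquad p=q(O).$$
If $p=1$, take $h=Y$. Otherwise let $q_0=q(\,\cdot\mid O^c)$, let $b$ be its mean, and put $D_0=D(q_0|\mu)$. Since $-(1-p)\log(1-p)\le p$, we have $(1-p)D_0\le\int_{O^c}\log g\,dq+p$. By the definition of $O$, it follows that
$$
(1-\varepsilon)\int_Oc\,dq+(1-p)D_0\le D.\tag{3.5}
$$
Moreover,
$$\int_{O^c}e^{\varepsilon c/2}dq\le e\int e^{(1-\varepsilon/2)c}d\mu.$$
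By Lemma 3.1, $\|Y1_{Y\notin O}\|_*\le B_1$, where $B_1$ depends only on $\varepsilon$ and $\mu$.

Let $h=Y$ on $\{Y\in O\}$, and $h=b$ elsewhere. Then $Y-h$ is centered and $\|Y-h\|_*\le2B_1$. If $b$ is not on a heavy side, then $c(b)=\Lambda^*(b)\le D_0$, and (3.5) concludes the proof. So suppose, by symmetry, that $b>0$ and that the positive side is heavy. Let $\delta>0$ be small, depending on $\varepsilon$.

*Case $D<\delta$.* On $O$ we have $g\log g-g+1\ge g/e$. Hence $p\le eD\le1/2$. It follows that $D_0\le2\delta$, and that $\int y^4dq_0$ is bounded in terms of $B_1$. The inequality $x\log x-x+1\ge\frac{3(x-1)^2}{2(x+2)}$ and Cauchy–Schwarz give
$$
\Big(\int u\,d(q_0-\mu)\Big)^2\le2D_0\int u^2\,\frac{dq_0+2d\mu}3 .
$$
Taking $u=y^2$ gives $\int y^2dq_0\le\sigma^2+C\sqrt\delta$. Taking $u=y$ then gives $c(b)\le b^2/2\sigma^2\le(1+\varepsilon)D_0$, if $\delta$ is small enough. We conclude by (3.5).

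*Case $D\ge\delta$.* Choose $M$ with $a_+B_1M^{\alpha-1}\le\varepsilon\delta$. If $b\ge M$, keep $h$ as it is. If $b<M$, replace the value $b$ by $M$ times an independent Bernoulli variable of mean $b/M$. This change is centered and bounded by $M$. In both cases,
$$
\mathbb E\,c(h)1_{Y\notin O}\le(1-p)b\,a_+M^{\alpha-1}\le a_+B_1M^{\alpha-1}\le\varepsilon D.
$$
By (3.5), the event $\{Y\in O\}$ contributes at most $(1+2\varepsilon)D$. ∎

**Proposition 3.4.** *For $\varepsilon>0$ there is $B$ such that, whenever $c(t)<\infty$, some $Y\sim q$ satisfies*
$$\mathbb EY=t,\qquad\|Y-t\|_*\le B,\qquad D(q|\mu)\le(1+\varepsilon)c(t).$$

*Proof.* By symmetry, let $t\ge0$.

Suppose first that the positive side is bounded. Take the tilt $e^{\beta y-\Lambda(\beta)}\mu$, $\beta\ge0$, of mean $t$. If $t$ is the endpoint of the support, take $\delta_t$ instead. The entropy is $\Lambda^*(t)$. The density with respect to $\mu$ is at most $1$ on $\mathbb R_-$, which bounds the norm uniformly.

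Suppose now that the positive side is unbounded. We treat three ranges of $t$.

For $t\le\delta$, take $q=(1+t\varphi)\mu$. Here $\varphi$ is bounded and centered, with $\int y\varphi\,d\mu=1$ and $\int\varphi^2d\mu\le(1+\varepsilon/2)/\sigma^2$. Such a function is obtained by truncating $y/\sigma^2$, centering and normalizing. The entropy is equivalent to $\frac{t^2}2\int\varphi^2d\mu$ as $t\to0$. So this choice works for small $\delta$, by Lemma 3.1.

For $t\ge M$, take the uniform law on $[t-1,t+1]$. By Lemma 3.1 this works for large $M$.

For $t\in[\delta,M]$, let $\Lambda_R(\beta)=\log\int_{-R}^Re^{\beta y}d\mu$. For large $R$, the restriction of $\mu$ to $[-R,R]$ has a tilt of mean $t$. Its entropy with respect to $\mu$ is $\Lambda_R^*(t)$.

As $R\to\infty$, $\Lambda_R^*(t)$ decreases to $\Lambda^*(t)$. Indeed, the sets $\{\beta:\beta t-\Lambda_R(\beta)\ge\inf_{R'}\Lambda_{R'}^*(t)\}$ are non-empty, compact and decreasing, so they have a common point. By Dini's theorem the convergence is uniform on $[\delta,M]$. Since $\Lambda^*\le c$, a fixed $R$ gives $\Lambda_R^*(t)\le c(t)+\varepsilon c(\delta)\le(1+\varepsilon)c(t)$. ∎

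## 4. Approximate periods

**Lemma 4.1.** *For each $B$ there are $k\in\mathbb N$ and $C$ with the following property. Every centered real random variable $\xi$ with $\|\xi\|_*\le B$ can be written, on an extension of the probability space, as*
$$
\xi=\sum_{j=1}^k(U_j'-U_j),\qquad U_j\sim\mu,\quad U_j'\sim\mu,
$$
*where $\mathbb E\,\theta_n(U'_j-U_j)\le C(\mathbb E\,\theta_n(\xi)+v/n)$ for each $j$.*

*Proof.* The statement is unchanged if $\mu$ is translated or reflected. By Lemma 3.1, we may thus assume that $\mu\ge b^{-1}e^{-by^\alpha}dy$ on $\mathbb R_+$, for some $b>0$. Fix an integer $k_0$ such that $k_0\mu$ dominates both $1_{[0,2]}dy$ and $2e^{-by^\alpha}1_{y\ge0}\,dy$.

Call a random variable $\zeta$ *elementary* if there is a finite measure $\Gamma$ on $\mathbb R^2$ such that:

- its two marginals are the same measure $\eta$, and $\eta\le k_0\mu$;
- its image under $(u,u')\mapsto u'-u$ agrees with the law of $\zeta$ on $\mathbb R\setminus\{0\}$.

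If $\zeta$ is elementary, so is $-\zeta$. Adding to $\Gamma/k_0$ the measure $\mu-\eta/k_0$, placed on the diagonal, gives a coupling of $\mu$ with itself. Under this coupling, $u'-u$ has the law of $\zeta1_{J=j}$, where $J$ is independent of $\zeta$ and uniform on $\{1,\dots,k_0\}$. By gluing, an elementary $\zeta$ is a sum of $k_0$ differences $U_j'-U_j$, each bounded in absolute value by $|\zeta|$.

*Step 1: a centered $\zeta$ with $|\zeta|\le1/2$ is elementary.* Assume that $\zeta$ is not a.s. zero. Let $\pi_\pm$ be the law of $\pm\zeta$ restricted to $(0,\infty)$. Away from $0$, the law of $\zeta$ is the mixture of the laws $(s\delta_r+r\delta_{-s})/(r+s)$ with weight
$$(r+s)\,\pi_+(dr)\pi_-(ds)/\mathbb E\zeta_+ .$$
This weight has total mass at most $1$.

Given $r,s$, put $l=r+s\le1$, and let $U$ be uniform on $[0,l\lceil1/l\rceil)$. Define $U'$ by rotating each interval $[il,(i+1)l)$ by $r$. Then $U'$ has the law of $U$, whose density is at most $1_{[0,2]}$. The difference $U'-U$ has the required two-point law. Integrating over $r,s$ gives $\Gamma$.

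*Step 2: large values.* For an integer $M\ge1$, let $N_\pm=\lfloor\xi_\pm/M\rfloor$. Choose $M$, depending only on $B$ and $\mu$, so large that $\mathbb EN_\pm\le1/2$ and
$$
\mathbb P\big(N_\pm\ge\max(1,\lfloor y\rfloor)\big)\le2e^{-by^\alpha}\qquad(y\ge0).
$$
Pick events $G_\pm\subset\{N_\pm=0\}$ of probability $\mathbb EN_\pm$, and put $\zeta_\pm=N_\pm-1_{G_\pm}$. These variables are centered.

They are also elementary. To see this, consider the stationary flow of the renewal chain,
$$
\sum_{j\ge1}\mathbb P(N_\pm=j)\,\delta_{(0,j)}+\sum_{j\ge1}\mathbb P(N_\pm\ge j)\,\delta_{(j,j-1)}.
$$
Both marginals give mass $\mathbb P(N_\pm\ge\max(1,j))$ to each integer $j\ge0$. The increments have the law of $\zeta_\pm$ away from $0$. Adding the same uniform variable on $[0,1)$ to both coordinates gives $\Gamma$.

*Step 3: conclusion.* The remainder $R=\xi-M\zeta_++M\zeta_-$ is centered and $|R|\le2M$. So $\xi$ is a sum of $6M$ elementary variables: $M$ copies of $\zeta_+$, $M$ copies of $-\zeta_-$, and $4M$ copies of $R/4M$. Each is bounded in absolute value by $|\xi|+1_{G_+\cup G_-}$. Finally, (3.2) with small $\varepsilon$ gives
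$$
\theta_n(1)\,\mathbb P(G_+\cup G_-)\le\theta_n(1)\,\mathbb E|\xi|1_{|\xi|\ge1}\le C\big(\mathbb E\,\theta_n(\xi)+v/n\big).
$$
We conclude by (3.1). ∎

The laws constructed in Proposition 3.3 and Lemma 4.1 are given by explicit formulas and regular conditional distributions. They can therefore be chosen measurably in the input law, and we shall apply them conditionally.

Let now $f_n,F_n$ be real-valued and satisfy (U). Write $A_n\simeq B_n$ when $A_n-B_n\to0$ in probability. Since (U) is uniform, Markov's inequality gives
$$
f_n(U+H)\simeq F_n(H)\quad\text{whenever }U\sim\mu^n\text{ and }\mathbb E\,\Theta_n(H)=O(v).\tag{4.1}
$$
This holds whatever the dependence between $U$ and $H$.

**Proposition 4.2.** *Let $\xi=(\xi_1,\dots,\xi_n)$ be adapted to a filtration. Assume that, given the past, each $\xi_i$ is centered with $\|\xi_i\|_*\le B$, where $B$ is a constant. Let $H$ be any random vector on the same space. If $\mathbb E\,\Theta_n(\xi)+\mathbb E\,\Theta_n(H)=O(v)$, then $F_n(H+\xi)\simeq F_n(H)$.*

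*Proof.* The assumptions also hold for the natural filtration of $\xi$. We construct a copy of $\xi$ one coordinate at a time. At step $i$, given everything built so far, we draw $\xi_i$ together with $(U_{j,i},U'_{j,i})_{j\le k}$. We use the joint law provided by Lemma 4.1 for the conditional law of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$.

Given the past, each $U_{j,i}$ and each $U'_{j,i}$ has law $\mu$. Hence the vectors $U_j$ and $U_j'$ have law $\mu^n$, and
$$\xi=\sum_{j\le k}(U_j'-U_j),\qquad\mathbb E\,\Theta_n(U'_j-U_j)=O(v).$$
By gluing along $\xi$, we may assume that these vectors are defined on the same space as $H$.

Put $H_j=H+\sum_{l\le j}(U_l'-U_l)$. Then $\mathbb E\,\Theta_n(H_j)=O(v)$ and $U_j+H_j=U'_j+H_{j-1}$. By (4.1),
$$
F_n(H_j)\simeq f_n(U_j+H_j)=f_n(U'_j+H_{j-1})\simeq F_n(H_{j-1}).
$$
Since $k$ does not depend on $n$, the claim follows. ∎

## 5. Large deviations

*Proof of Theorem 2.1.* The real functions $\phi\circ f_n$ and $\phi\circ F_n$ satisfy (U). To prove (2.1), we may therefore assume that $f_n,F_n$ are real and bounded by a constant $A$, and that $\phi$ is the identity on $[-A,A]$. Let $S_n$ be the supremum in (2.1), and fix $\varepsilon\in(0,1/2)$. We use the Gibbs formula
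$$
\frac1v\log\mathbb E\,e^{vf_n(X)}=\max_Q\Big\{\int f_n\,dQ-\frac{D(Q|\mu^n)}v\Big\}.
$$

**Upper bound.** Let $Q$ be the maximizer. Its entropy $D$ is at most $2Av$. Construct $X\sim\mu^n$ and $Y\sim Q$ as in (3.4). At step $i$, also draw $h_i$ by applying Proposition 3.3 to $q_i$. The chain rule gives
$$\mathbb E\,\mathcal C_n(h)\le(1+3\varepsilon)D.$$
In particular $\mathbb E\,\Theta_n(h)=O(v)$.

Put $\xi=Y-h-X$. Given the past, $\xi_i$ is centered, and its norm is at most $B+\|X_1\|_*$. By (3.4), $\mathbb E\,\Theta_n(\xi)=O(v)$. Hence (4.1) and Proposition 4.2 give
$$
f_n(Y)=f_n(X+h+\xi)\simeq F_n(h+\xi)\simeq F_n(h).\tag{5.1}
$$
Since the functions are bounded,
$$
\mathbb Ef_n(Y)-\frac Dv\le\mathbb E\Big[F_n(h)-\frac{\mathcal C_n(h)}v\Big]+6A\varepsilon+o(1)\le S_n+6A\varepsilon+o(1).
$$

**Lower bound.** Choose a deterministic $h$ which attains $S_n$ within $\varepsilon$. Then $\mathcal C_n(h)\le(2A+1)v$. Let $Q$ be the product of the laws given by Proposition 3.4 for $t=h_i$, so that $D(Q|\mu^n)\le(1+\varepsilon)\mathcal C_n(h)$. Couple $X$ and $Y\sim Q$ as in (3.4).

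Again $\xi=Y-h-X$ satisfies the assumptions of Proposition 4.2, so (5.1) holds. The Gibbs formula gives the lower bound $S_n-(2A+2)\varepsilon-o(1)$. Letting $\varepsilon\to0$ proves (2.1).

**Proof of (a) and (b).** We return to a general $\mathcal X$. For a Borel set $E$, let $E^\delta$ be its open $\delta$-neighborhood, and put
$$p_n(E)=-\frac1v\log\mathbb P(f_n(X)\in E),\qquad J_n(E)=\inf\{\mathcal C_n(h)/v:F_n(h)\in E\}.$$
Applying (2.1) to $\phi=-M\min(1,d(\cdot,E)/\delta)$ gives, for every $M>0$,
$$
p_n(E)\ge\min(J_n(E^\delta),M)-o(1),\qquad J_n(E)\ge\min(p_n(E^\delta),M)-o(1).\tag{5.2}
$$
Taking balls for $E$ proves (a). In turn, (a) gives the large deviations lower bound with rate $\overline I$.

Assume the compactness condition. The function $\underline I$ is lower semicontinuous. The set $\{\underline I\le r\}$ lies in the closure of $\bigcup_nF_n(\{\mathcal C_n\le(r+1)v\})$, so it is compact.

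Let $E$ be closed, with $\liminf_np_n(E)<r$. By (5.2), along a subsequence there are $h_n$ with $\mathcal C_n(h_n)\le rv$ and $d(F_n(h_n),E)\to0$. A limit point $x$ of $F_n(h_n)$ lies in $E$ and satisfies $\underline I(x)\le r$. This is the upper bound with rate $\underline I$.

Conversely, if an LDP holds, both local limits in (a) equal minus its rate function [10, Theorem 4.1.18]. Hence $\underline I=\overline I$. ∎

*Proof of Theorem 2.3.* Let $L=1$ in case (A), and $L=\lambda_n^{1/\alpha}$ in case (B). In both cases $s_n=L^{2-\alpha}$. We have $\theta_n(L)\ge L^\alpha/C$. This is clear for $\alpha\ge1$, and for $\alpha<1$ it follows from $\ell_n(L)\le CL^{1-\alpha}$. By (3.1),
$$
\min(t^2/s_n,\ |t|^\alpha)\le C\theta_n(t).\tag{5.3}
$$
The minimum equals $t^2/s_n$ for $|t|\le L$, and $|t|^\alpha$ for $|t|\ge L$.

**Uniformity in case (B).** Fix $r$. Let $\mathcal B=\{\|h\|_\alpha^\alpha\le rv\}$ and $\mathcal N=\mathcal B\cap L\mathbb Z^n$. Since $ne^{-\lambda_n}\le v$,
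$$
|\mathcal N|\le e^{rv}\Big(\sum_{z\in\mathbb Z}e^{-\lambda_n|z|^\alpha}\Big)^n\le e^{(r+C)v}.
$$
Rounding the coordinates of $h\in\mathcal B$ toward $0$ gives $\hat h\in\mathcal N$ with $\|h-\hat h\|_2^2\le rvs_n$. Apply (L) and the pointwise assumption along arbitrary sequences $h_n$ and $\hat h_n$. This shows that $\sup_{\mathcal B}d(F_n(h),F_n(\hat h))\to0$. Using (L) again, it is enough to prove uniformity over $\mathcal N$.

Let $R(x)=\sum_ix_i^21_{|x_i|>bL}$. For a large constant $b$, we have $\mathbb ER(X)\le Cne^{-\lambda_n}\le Cv$. Suppose that uniformity over $\mathcal N$ fails. By Markov's inequality and a union bound, along a subsequence there are $h_n\in\mathcal N$ and constants $\delta,C'>0$ such that
$$
E_n=\{x:\ R(x)\le C'v,\ \ d(f_n(x+h_n),F_n(h_n))>\delta\}
$$
has measure at least $e^{-O(v)}$.

Couple $X$ with $Y\sim\mu^n(\,\cdot\mid E_n)$ as in (3.4), so that $\mathbb E\,\Theta_n(Y-X)=O(v)$. Separate the coordinates according to whether $|Y_i-X_i|\le2bL$. By (5.3),
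$$
\|Y-X\|_2^2\le Cs_n\Theta_n(Y-X)+4R(X)+4R(Y).
$$
The right-hand side has mean $O(vs_n)$. By (L) and the pointwise assumption, $d(f_n(Y+h_n),F_n(h_n))\to0$ in probability. This contradicts $Y\in E_n$.

**The variational formula.** For a fixed $M\ge1$, let $h^M$ be obtained from $h$ by setting to $0$ all coordinates with $|h_i|\le ML$. If $\Theta_n(h)\le rv$, then (5.3) gives
$$\|h^M\|_\alpha^\alpha=O(v),\qquad\|h-h^M\|_2^2=O(vs_n).$$
Hence (U) holds with the equivalent $h\mapsto F_n(h^M)$. By Theorem 2.1, the left-hand side of (2.1) equals
$$
\sup_{h=h^M}\{\phi(F_n(h))-\mathcal C_n(h)/v\}+o(1).
$$

Given $\varepsilon>0$, for large $M$ we have $(1-\varepsilon)W\le\mathcal C_n\le(1+\varepsilon)W$ on these vectors, by Lemma 3.1. So replacing $\mathcal C_n$ by $W$ changes the supremum by $O(\varepsilon\|\phi\|_\infty)$.

It remains to drop the constraint $h=h^M$. We have $W(h^M)\le W(h)$ and $\|h-h^M\|_2^2\le M^{2-\alpha}s_n\|h\|_\alpha^\alpha$. By (L) and uniformity, $d(F_n(h),F_n(h^M))\to0$ uniformly on $\{W\le rv\}$. So dropping the constraint changes the supremum by $o(1)$. This proves (2.1) with $W$. Statements (a) and (b) follow from it as before. ∎

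## 6. Optimality

If $F_n=0$ and $\mathbb P(f_n(X)\ge1)\ge e^{-O(v)}$, then (2.1) fails for any non-negative cost. Indeed, take $\phi(x)=M\min(1,x_+)$ with $M$ large. We shall also use that, for $p\le1/2$ and $1\le j\le n$,
$$
\mathbb P(\mathrm{Bin}(n,p)\ge j)\ge(np/j)^je^{-2np}.\tag{6.1}
$$

*Proof of Proposition 2.4.* Write $t=t_n$, $\Theta'_n(h)=\sum_i\theta_n'(h_i)$, and $k=v/\theta_n(t)\in[1,n]$.

Suppose that $\alpha\ge1$, or that $v\ge n$ along a subsequence. Then $\theta_n\asymp c$. Let $h^0$ have $\lfloor k\rfloor$ coordinates equal to $t$ and the others zero. We have $\mathcal C_n(h^0)=O(v)$ and $\Theta_n'(h^0)/v\to\infty$. So $f_n=0$ and $F_n=1_{\{h^0\}}$ give a counterexample.

Now let $\alpha<1$ and $v\le n$. We take $F_n=0$ and $f_n=1_E$, for a set $E$ of measure at least $e^{-O(v)}$. We must arrange that, with probability tending to one, no $h$ with $\Theta'_n(h)\le rv$ brings $X$ into $E$. By doubling, for fixed $\varepsilon>0$ and uniformly over such $h$,
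$$
\#\{i:|h_i|>\varepsilon t\}=o(k).\tag{6.2}
$$

Put $u=\log(n/k)$, $w=(1+u)^{1/\alpha-1}$ and $t_0=\sqrt{v/n}$. Since $t_0^2/C\le\theta_n(t_0)\le t_0^2\le\theta_n(t)$, (3.1) gives
$$(t/t_0)^\alpha/C\le e^u\le(t/t_0)^2.$$
Hence $w\asymp\ell_n(t)$. Define $s>0$ by $\omega(s)=\theta_n(t)$. Then $t\le C\max(ws,s^{1/\alpha})$. Note also that $\mathbb P(X_1>\psi(u+y))=\frac k{2n}e^{-y}$ for $y\ge0$. Passing to a subsequence, we have two cases.

*Case $\inf s>0$.* Let $E$ be the set of vectors with at least $k$ coordinates above $\psi(u+2s)$. By (6.1), its measure is at least $e^{-Ck(1+s)}=e^{-O(v)}$.

The number of $X_i$ above $\psi(u+s)$ has mean at most $k/2$ and variance at most $ke^{-s}$. Since $ke^s\ge v$, this number is less than $3k/4$ with probability tending to one. To reach $E$, one must then move $k/4$ coordinates by at least $\psi(u+2s)-\psi(u+s)$. By (3.3) this distance is at least $t/C$, so (6.2) forbids it.

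*Case $s\to0$.* Now $v=ks^2$ and $t=\ell_n(t)s\asymp ws$. Let
$$\chi(y)=\min((y-\psi(u))_+,w),\qquad S(x)=\sum_i\chi(x_i),\qquad\pi=\mathbb P(X_1>\psi(u)+w).$$
By (3.3), $\pi\asymp k/n$. Let $Q$ be the $n$-fold product of $(1+s(1_{y>\psi(u)+w}-\pi))\nu_\alpha(dy)$. Its entropy is at most $ns^2\pi=O(v)$.

Under $Q$, the mean of $S$ is increased by $ns\pi(w-\mathbb E\chi(X_1))\ge c_0kt$, for some constant $c_0>0$. Under both $Q$ and $\nu_\alpha^n$, the variance of $S$ is $O(w^2k)=o(k^2t^2)$. So the set
$$E=\{S\ge\mathbb ES(X)+c_0kt/2\}$$
satisfies $Q(E)\to1$. The entropy inequality then gives $\nu_\alpha^n(E)\ge e^{-O(v)}$.

It remains to show that $|S(X+h)-S(X)|/kt\to0$ in probability, uniformly over $\Theta'_n(h)\le rv$. We split the coordinates into three groups.

- Those with $|h_i|\le\varepsilon t$ contribute at most $\varepsilon t\,\#\{i:X_i>\psi(u-1)\}$ for large $n$. This has mean $O(\varepsilon kt)$.
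- Those with $\varepsilon t<|h_i|\le Mt$ contribute $o(kt)$, by (6.2).
- For $t\le y\le w$, the ratio $y/\ell_n(y)$ is bounded, and $\ell_n(y)\le\ell_n(t)(1+\log(y/t))^{1/\alpha-1}$. Hence $\theta_n(y)\ge\theta_n(t)(y/t)^{3/2}/C$. Since $Mt\le w$ for large $n$, we get $\min(y,w)\le CM^{-1/2}t\,\theta_n(y)/\theta_n(t)$ for all $y>Mt$. So the remaining coordinates contribute at most $CM^{-1/2}rkt$.

Letting $\varepsilon\to0$ and $M\to\infty$ finishes the proof. ∎

*Proof of Proposition 2.5.* In both examples $F_n=0$.

For (A), take $f_n(x)=\sum_ix_i/\sqrt{nv}$. Condition (L) holds when $s_n\to0$. By Hölder's inequality, $|f_n(h)|\le r^{1/\alpha}(v/n)^{1/\alpha-1/2}\to0$ on $\{\|h\|_\alpha^\alpha\le rv\}$. So $0$ is a uniform equivalent. The classical moderate deviations principle gives $\mathbb P(f_n(X)\ge1)\ge e^{-O(v)}$.

For (B), let $L=\lambda_n^{1/\alpha}$. Choose $\varepsilon=\varepsilon_n\to0$ with $\varepsilon\ge\lambda_n^{-1/2}$ and $\varepsilon L^{2-\alpha}/s_n\to\infty$. Put $t=\varepsilon L$ and $k=v/(\varepsilon\lambda_n)$, so that $k\to\infty$ and $k=o(n)$. Define $y$ by $\mathbb P(X_1>y)=k/2n$. Then $y\sim L$. Let $E$ be the set of vectors with at most $k$ coordinates above $y+t$, and set
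$$
f_n(x)=\min\big(1,\ \operatorname{dist}_{\ell^2}(x,E)/(t\sqrt k)\big).
$$
Since $t^2k=\varepsilon vL^{2-\alpha}$, condition (L) holds.

We have $f_n=1$ as soon as $2k$ coordinates exceed $y+2t$. Moreover $\mathbb P(X_1>y+2t)\ge\frac k{2n}e^{-C\varepsilon\lambda_n}$. By (6.1), $\mathbb P(f_n(X)=1)\ge e^{-O(v)}$.

With probability tending to one, at most $3k/4$ of the $X_i$ exceed $y$. If $\|h\|_\alpha^\alpha\le rv$, at most $rk\varepsilon^{1-\alpha}$ coordinates of $h$ exceed $t$. For $\alpha<1$ this is $o(k)$, so $0$ is a uniform equivalent.

For general $\alpha<2$, fix $h$. Only $O(\varepsilon k)$ of its coordinates exceed $y/2$. At most $rk\sqrt{\lambda_n}$ lie in $(t,y/2]$, and each of these gives $X_i+h_i>y+t$ with probability at most $e^{-\lambda_n/C}$. Hence $X+h\in E$ with probability tending to one, and $0$ is a pointwise equivalent. ∎

## 7. Application to Wigner matrices

*Proof of Theorem 2.6.* Apply Theorem 2.1 to the $n=pN(N+1)/2$ independent entries, with $v=N^{1+2/d}$. Since $\theta_n(t)\ge t^2$, the bound $\Theta_n(\mathbf H)\le rv$ implies $\|H_l/\sqrt N\|_{HS}=O(N^{1/d})$ for each $l$. By the theorem of Bai and Yin [5], all the operator norms $\|X_l/\sqrt N\|$ are at most $3$ with probability tending to one.

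Expand $N^{-1}\operatorname{tr}P((\mathbf X+\mathbf H)/\sqrt N)$. A word with exactly one letter from $\mathbf H$ contributes $O(N^{1/d-1/2})$. A word with $j\ge2$ such letters contributes $O(N^{j/d-1})$. So only the words with $j=0$ or $j=d$ survive.

By Hölder's inequality,
$$\sum_iH_l(i,i)^2\le N+N^{1-2/\alpha}(rv)^{2/\alpha}=o(v).$$
Let $\mathbf H^\circ$ be $\mathbf H$ with its diagonals set to zero. It follows that (U) holds with
$$
F_n(\mathbf H)=\tau+v^{-d/2}\operatorname{tr}P_d(\mathbf H^\circ).
$$
We have $c(t)\ge t^2/C$ and $|\operatorname{tr}P_d(\mathbf A)|\le C(\sum_l\|A_l\|^2_{HS})^{d/2}$. This gives both the compactness condition and $\kappa_\pm>0$.

The definition of $\kappa_\pm$, applied to $\mathbf H^\circ$, gives $\mathcal C_n(\mathbf H)/v\ge K(F_n(\mathbf H))$. As $K$ is lower semicontinuous, $\underline I\ge K$.

Conversely, $\overline I(\tau)=0$, as one sees by taking $\mathbf H=0$. Let $x\ne\tau$, and let $\mathbf A$ have finite cost, with $\operatorname{tr}P_d(\mathbf A)$ of the same sign as $x-\tau$. Set
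$$
k=\Big\lfloor\sqrt v\,\Big(\frac{x-\tau}{\operatorname{tr}P_d(\mathbf A)}\Big)^{1/d}\Big\rfloor .
$$
Since $d\ge3$, we have $k=o(N)$. Replace each entry of $\mathbf A$ by a constant $k\times k$ block, pad with zeros to size $N$, and erase the diagonals. The resulting $\mathbf H$ satisfies
$$
\operatorname{tr}P_d(\mathbf H)=k^d\operatorname{tr}P_d(\mathbf A)+o(k^d),\qquad
\mathcal C_n(\mathbf H)\le\frac{k^2}2\sum_{l,i,j}c(A_l(i,j)).
$$
Thus $F_n(\mathbf H)\to x$. Optimizing over $\mathbf A$ gives $\overline I(x)\le K(x)$, and Theorem 2.1(b) concludes the proof. ∎
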